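# A short proof of Gamburd's theorem on random Belyi surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamburd proved that the product of a random fixed-point-free involution and a random permutation made of $k$-cycles, $k\ge3$, is asymptotically uniform, up to parity. We give a short proof from the hook length formula and the Murnaghan–Nakayama rule, quoting no character estimate. It gives the optimal rate $O(1/N)$ and allows unequal cycle lengths. A different choice of weights in the same argument proves a conjecture of Teyssier and Thévenin on conjugacy classes that mix in two steps.

## 1. Introduction

Let $\alpha$ and $\beta$ be independent, each uniformly distributed on a conjugacy class of $S_N$. Let $P$ be the law of $\beta\alpha$. The sign of $\beta\alpha$ is not random, and we let $U$ be the uniform law on the permutations of that sign. Write $\|P-U\|=\frac12\sum_\sigma|P(\sigma)-U(\sigma)|$.

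**Theorem 1.** *There is an absolute constant $C$ such that, if $\alpha$ has no fixed points and all cycles of $\beta$ have length at least $3$, then*
$$\|P-U\|\le C/N .$$

Gamburd's main theorem [G, Theorem 4.1] says that $\|P-U\|\to0$ when $\alpha$ has type $2^{N/2}$, $\beta$ has type $k^{N/k}$ with $k\ge3$, and both are even. (For $N>k$ these classes do not split in $A_N$. On the parity hypothesis, see [FP].) The cycles of $\beta\alpha$ are then the left-hand-turn paths of a random oriented $k$-regular graph. The theorem implies the Poisson–Dirichlet conjecture of Brooks and Makover for random Belyi surfaces.

### Previous results

The proofs that I know all start from the Fourier method of Diaconis and Shahshahani [DS], as does ours. The work lies in estimating the resulting character sum.

* Gamburd [G] obtains the rate $O(N^{-1/12})$. He uses the Fomin–Lulov inequality [FL], which rests on a hook formula for rim hook tableaux. He also needs a table of characters and an estimate for sums of negative powers of character degrees (found independently in [LiS]). He proves that estimate in three separate ranges, using a subexponential bound on the partition function.
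* Chmutov and Pittel [CP] prove Theorem 1 for $\alpha$ of type $2^{N/2}$. They keep Gamburd's degree estimate and replace [FL] by the character bound of Larsen and Shalev [LaS]. That bound comes from an induction involving a "virtual degree", followed by a separate theorem comparing the virtual and true degrees.
* Teyssier and Thévenin [TT, Theorem 1.14] sharpen both inputs. This lets them allow $o(N)$ two-cycles in $\beta$, though no fixed points.
* Budzinski, Curien and Petri [BCP] obtain the Poisson–Dirichlet limit and the law of the number of cycles by probabilistic exploration. They do not prove that $\|P-U\|\to0$.

### What is new

The main contribution is the proof in Section 2. We cut a Young diagram greedily into rows and columns, of lengths $p_1\ge p_2\ge\cdots$, and put $M=\prod_i(N/p_i)^{p_i}$. This one decomposition does three jobs.

1. It encodes rim hook tableaux by words, which bounds characters above by a power of $M$.
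2. It factors the hook product, which bounds the degree below by $M^{1-o(1)}$.
3. It encodes the diagram itself, which reduces the sum over diagrams to a geometric series.

These three short lemmas replace the character bounds of [FL] and [LaS], the degree estimate, and the bound on the partition function. Convergence is proved for all diagrams at once, with no division into ranges of shapes. One further paragraph gives the rate.

The same lemmas give a result that, to my knowledge, is new.

**Theorem 2.** *Let $N\to\infty$. If $\alpha$ has $O(\sqrt N)$ fixed points, and $\beta$ has $o(\sqrt N)$ fixed points and $o(N)$ two-cycles, then $\|P-U\|\to0$.*

In Section 4 we prove this and deduce [TT, Conjecture 1.12].

Several ideas are borrowed. Comparing characters and degrees through a multinomial-like quantity is due to Larsen and Shalev, whose virtual degree is built from Frobenius coordinates. Hook products are estimated slice by slice in [TT]. The count used for the last few diagrams in the rate follows [CP].

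### Standard facts used

Let $\chi^\lambda$ be the irreducible character of $S_N$ indexed by the Young diagram $\lambda$, drawn with its longest row on top. Let $f^\lambda$ be its degree. Besides Schur's lemma, orthogonality of characters and Stirling's bound, Section 2 uses only the following two facts [S].

* **Hook length formula.** $f^\lambda=N!/\prod_{v\in\lambda}h(v)$, where $h(v)$ counts $v$ and the cells to its right in its row or below it in its column.
* **Murnaghan–Nakayama rule, with signs discarded.** Suppose $g$ has cycle lengths $m_1,\dots,m_\ell$. Then $|\chi^\lambda(g)|$ is at most the number of ways to empty $\lambda$ by successively removing rim hooks of sizes $m_1,\dots,m_\ell$.

A *rim hook* is an edge-connected set of cells, with no $2\times2$ square, whose removal leaves a Young diagram. It runs along the rim from the last cell of its top row to the bottom cell of its leftmost column. So in a given diagram, a rim hook of given size is determined by its top row, and also by its leftmost column.

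## 2. Proof of Theorem 1

### Reduction to a character sum

By Schur's lemma,
$$c_\lambda:=\mathbb E\,\chi^\lambda(\beta\alpha)=\frac{\chi^\lambda(\alpha)\chi^\lambda(\beta)}{f^\lambda}.$$
Since $P$ is a class function, $N!\,P=\sum_\lambda c_\lambda\chi^\lambda$. The trivial and sign characters together contribute exactly $N!\,U$. Each $\chi^\lambda$ has mean square $1$ on $S_N$, hence mean absolute value at most $1$. Therefore
$$2\|P-U\|\le{\sum_\lambda}^{*}|c_\lambda|, \tag{1}$$
where the star omits the one-row and one-column diagrams. From now on $N\ge16$.

### The decomposition

Remove from $\lambda$ its first row or its first column, whichever is longer, taking the row in case of a tie. What remains is a translated Young diagram. Repeat until nothing is left. This cuts $\lambda$ into *strips* $L_1,\dots,L_s$, of sizes $p_1,\dots,p_s$. In the following example the cells of $L_i$ are labelled $i$.
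$$\begin{matrix}1&1&1&1&1&1\\2&2&2&2\\3&4\\3&4\\3\end{matrix}$$

Let $D_i=L_i\cup\dots\cup L_s$ and $N_i=|D_i|$, with $N_{s+1}=0$. The diagram $D_i$ fits in a $p_i\times p_i$ square. Hence
$$p_1\ge p_2\ge\dots\ge p_s,\qquad\text{and}\qquad \sqrt{N_i}\le p_i\le N/2\quad\text{for }i\ge2. \tag{2}$$
The diagrams in (1) are those with $s\ge2$. Put
$$M=M(\lambda)=\prod_{i\ge1}\Big(\frac N{p_i}\Big)^{p_i},\qquad T=T(\lambda)=\sum_{i\ge2}\sqrt{N_i}.$$

**Lemma 1 (characters).** *If $g\in S_N$ has cycle lengths $m_1,\dots,m_\ell$, and $x_1\ge\dots\ge x_s>0$, then*
$$|\chi^\lambda(g)|\prod_{i=1}^s x_i^{p_i}\le\prod_{j=1}^{\ell}\big(x_1^{m_j}+\dots+x_s^{m_j}\big). \tag{3}$$
*In particular, if every $m_j\ge k$, then $|\chi^\lambda(g)|\le M^{1/k}$.*

*Proof.* Suppose that $\lambda$ is emptied by removing rim hooks $R_1,\dots,R_\ell$ of sizes $m_1,\dots,m_\ell$. Let $w_j$ be the least $i$ such that $R_j$ meets $L_i$. Then $R_j\subseteq D_{w_j}$, so the row or column along which $L_{w_j}$ was cut is the top row or the leftmost column of $R_j$. Thus $w_j$ determines $R_j$ once $R_1,\dots,R_{j-1}$ are known. Distinct removal sequences therefore give distinct words $w\in\{1,\dots,s\}^\ell$.

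Give each cell of $L_i$ the weight $x_i$. Every cell of $R_j$ has weight at most $x_{w_j}$. Multiplying over all cells, we see that each word that occurs satisfies
$$\prod_i x_i^{p_i}\le\prod_j x_{w_j}^{m_j}.$$
At least $|\chi^\lambda(g)|$ words occur, and summing over them gives (3).

For the last claim take $x_i=(p_i/N)^{1/k}$. Every factor on the right of (3) is then at most $\sum_i p_i/N=1$. ∎

**Lemma 2 (degrees).** *We have $f^\lambda\ge Me^{-3T}$ and $M\ge N^{T/2}$. Consequently*
$$f^\lambda\ge M^{\,1-6/\log N}.$$

*Proof.* We first bound the product of the hook lengths of the cells of $L_i$. Their hooks lie in $D_i$, and by symmetry we may take $L_i$ to be the first row of $D_i$. Start with this row alone, for which the product is $p_i!$. Now add the other $n=N_{i+1}$ cells of $D_i$, row by row.

The cell lying $a$ rows below $L_i$, in column $b$ of $D_i$, raises one hook length in $L_i$ from $h=a+p_i-b$ to $h+1$. It multiplies the product by at most $e^{1/h}$. At most $h$ cells share a given value of $h$, since $1\le a\le h$ and $a$ then determines $b$. So the cells with $h\le\sqrt n$ contribute at most $\sqrt n$ to $\sum 1/h$. The other cells also contribute at most $\sqrt n$, as there are at most $n$ of them. The product is therefore at most $p_i!\,e^{2\sqrt{N_{i+1}}}$.

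The sequence $\gamma(n)=n!\,(e/n)^n$ is increasing, and $\gamma(n)\le e\sqrt n\le e^{\sqrt n}$ by Stirling's bound. The hook length formula now gives
$$f^\lambda\ge\frac{N!}{\prod_i p_i!}\,e^{-2T}=M\,\frac{\gamma(N)}{\gamma(p_1)}\,\frac{e^{-2T}}{\prod_{i\ge2}\gamma(p_i)}\ge Me^{-3T}.$$

For the second claim, fix $i\ge2$. The concave function $y\mapsto y\log(N/y)$ is at least $\frac12\sqrt{N_i}\log N$ at $y=\sqrt{N_i}$. The same holds at $y=N/2$, because $2^{\sqrt N}\ge N$. By (2), it holds at $y=p_i$. Summing over $i\ge2$ gives $\log M\ge\frac12T\log N$. ∎

**Lemma 3 (summation).** *If $u\ge0$ and $S:=\sum_{1\le p\le N/2}u(p)\le\frac14$, then*
$${\sum_\lambda}^{*}\ \prod_{i\ge2}u(p_i)\le8S .$$
*In particular, for each fixed $\theta>0$, we have $\sum^*_\lambda M^{-\theta}\to0$ as $N\to\infty$.*

*Proof.* A diagram of size $N$ is determined by $p_2,\dots,p_s$ and the directions of its $s$ strips. So the sum is at most $\sum_{s\ge2}2^sS^{s-1}\le8S$.

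For the last claim take $u(p)=(p/N)^{\theta p}$, so that $M^{-\theta}\le\prod_{i\ge2}u(p_i)$. For fixed $p$ we have $u(p)\to0$, and $u(p)\le2^{-\theta p}$ whenever $p\le N/2$. Hence $S\to0$ by dominated convergence. ∎

### Convergence

Apply Lemma 1 to $\alpha$ with $k=2$ and to $\beta$ with $k=3$. Together with Lemma 2 this gives, for all large $N$ and all $\lambda$,
$$|c_\lambda|\le M^{\frac12+\frac13-1+\frac6{\log N}}\le M^{-1/7}. \tag{4}$$
By (1) and Lemma 3, $\|P-U\|\to0$, uniformly in the two classes. This proves Gamburd's theorem.

### The rate

Let $r=N-p_1=N_2$. If $r\ge28^2$, then $M\ge N^{\sqrt r/2}\ge N^{14}$, so (4) gives $|c_\lambda|\le N^{-1}M^{-1/14}$. By Lemma 3 these diagrams contribute $o(1/N)$ to (1).

There are only boundedly many diagrams with $1\le r<28^2$. For them $T=O(1)$ and $M\ge(N/r)^r$, so $1/f^\lambda=O(N^{-r})$ by Lemma 2. Suppose all cycles of $g$ have length at least $k$. A word in the proof of Lemma 1 has length at most $N$ and uses an alphabet of size $s\le r+1$. At most $\lfloor r/k\rfloor$ of its letters differ from $1$, because the corresponding rim hooks are disjoint subsets of $D_2$. Hence $|\chi^\lambda(g)|=O(N^{\lfloor r/k\rfloor})$, and
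$$|c_\lambda|=O\big(N^{\lfloor r/2\rfloor+\lfloor r/3\rfloor-r}\big)=O(1/N),$$
since the exponent is a negative integer. All constants are absolute, and bounded $N$ is covered by enlarging $C$. This proves Theorem 1. ∎

## 3. Two complements

**The Brooks–Makover conjecture.** *Whenever $\|P-U\|\to0$, the ranked cycle lengths of $\beta\alpha$, divided by $N$, converge in law to the Poisson–Dirichlet distribution with parameter $1$.*

For a uniform element of $S_N$ this limit is classical [ABT], so it suffices to check that conditioning on the sign does not affect it. Expose a uniform permutation one value at a time, cycle by cycle. The events "step $j$ closes a cycle" are independent, with probabilities $1/(N-j+1)$, and they determine the cycle lengths. Switching the outcome at step $N-1$ preserves their law and reverses the sign. It changes the ranked lengths by at most $2$ in $\ell^1$. So the limit is the same for both signs.

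**The rate $1/N$ is optimal for every pair of classes in Theorem 1.** Let $\delta=N!\,(P-U)$, and let $\psi=\chi^{(N-1,1)}$, the number of fixed points minus one. Take norms with respect to the uniform probability on $S_N$. By Hölder's inequality,
$$\frac1{N-1}=c_{(N-1,1)}=\langle\delta,\psi\rangle\le\|\delta\|_1^{1/2}\,\|\delta\|_2^{1/2}\,\|\psi\|_4 .$$
Here $\|\psi\|_4=O(1)$ and $\|\delta\|_2\le\sum^*|c_\lambda|=O(1/N)$. So $2\|P-U\|=\|\delta\|_1$ is at least a positive constant times $1/N$.

## 4. Allowing fixed points and two-cycles

This section is not needed for Theorem 1.

*Proof of Theorem 2.* Write $t_i=p_i/N$ and $r=\sum_{i\ge2}p_i$. Suppose that $\alpha$ has at most $A\sqrt N$ fixed points, and use (3) with $x_i=t_i^{1/2}$. Each cycle of length at least $2$ contributes a factor at most $1$. Each fixed point contributes at most $1+T/\sqrt N$. Hence
$$|\chi^\lambda(\alpha)|\le M^{1/2}e^{AT}. \tag{5}$$

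Let $\beta$ have $b_1$ fixed points and $b_2$ two-cycles. Choose $K=K(N)\ge2$ tending to infinity so slowly that
$$\eta:=Kb_1/\sqrt N+K^2b_2/N\to0 .$$
Use (3) with $x_i=\min(t_i^{1/3},Kt_i^{1/2})$. Each cycle of length at least $3$ contributes a factor at most $1$. A cycle of length $m\in\{1,2\}$ contributes at most $1+K^mr/N^{m/2}$. Since $1/x_i=t_i^{-1/2}\max(t_i^{1/6},1/K)$, and this maximum is at most $1$,
$$|\chi^\lambda(\beta)|\le M^{1/2}e^{\eta r}\prod_{i\ge2}\max\big(t_i^{1/6},1/K\big)^{p_i}.$$

Combine these two bounds with $f^\lambda\ge Me^{-3T}$ and $\sqrt{N_i}\le\min(p_i,\sqrt N)$. We get $|c_\lambda|\le\prod_{i\ge2}u(p_i)$, where
$$u(p)=\max\big((p/N)^{1/6},1/K\big)^p\,\exp\big(\eta p+(A+3)\min(p,\sqrt N)\big).$$
For $p\le N^{2/3}$ we have $u(p)\le\varepsilon^p$, where $\varepsilon=e^{\eta+A+3}\max(N^{-1/18},1/K)\to0$. For $N^{2/3}<p\le N/2$ and large $N$,
$$u(p)\le\big(2^{-1/6}e^{\eta+(A+3)N^{-1/6}}\big)^p\le0.9^{\,p}.$$
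Thus $\sum_{p\le N/2}u(p)\to0$, and Lemma 3 and (1) finish the proof. ∎

The following is [TT, Conjecture 1.12]. The fixed-point-free case is [TT, Theorem 1.10]. Under the stated conditions on $b_1$ and $b_2$, Teyssier [T, Section 2.2] showed that $c_\lambda\to0$ when $N-\lambda_1\ge1$ is fixed.

**Corollary.** *Let $\alpha$ and $\beta$ come from the same class of $S_N$, with $b_1$ fixed points and $b_2$ two-cycles. As $N\to\infty$, we have $\|P-U\|\to0$ if and only if $b_1=o(\sqrt N)$ and $b_2=o(N)$.*

*Proof.* Sufficiency follows from Theorem 2. Conversely, suppose $\|P-U\|\to0$. Then the number $X=\operatorname{fix}(\beta\alpha)$ of fixed points converges in law to Poisson$(1)$, as it does for a uniform element of $A_N$.

The number of common fixed points of $\alpha$ and $\beta$ is at most $X$. It is hypergeometric, with mean $b_1^2/N$ and variance at most its mean. Tightness of $X$ and Chebyshev's inequality therefore force $b_1\le A\sqrt N$ for some constant $A$.

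By (5) and Lemma 2, $0\le c_\lambda\le e^{(2A+3)T}$, which is bounded when $\lambda_1\ge N-3$. By Young's rule [S], the permutation character $\operatorname{fix}^3$ contains only such $\chi^\lambda$, with bounded multiplicities. So $\mathbb EX^3=O(1)$, and hence $\mathbb EX^2\to2$. Young's rule also gives
$$\mathbb EX^2=2+3c_{(N-1,1)}+c_{(N-2,2)}+c_{(N-2,1,1)}.$$
All terms are nonnegative. Therefore
$$c_{(N-1,1)}=\frac{(b_1-1)^2}{N-1}\to0,\qquad c_{(N-2,2)}=\frac{\big(b_2+b_1(b_1-3)/2\big)^2}{N(N-3)/2}\to0 .$$
The first limit gives $b_1=o(\sqrt N)$, and the second then gives $b_2=o(N)$. ∎
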